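\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{hyp}[definition]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\overline{\mathbf{H}}}

\title{Periodic Homogenization of First Order Path-Dependent Hamilton-Jacobi-Bellman-Isaacs Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, periodic homogenization is proved for first order path-dependent Hamilton-Jacobi-Bellman-Isaacs equations whose coefficients oscillate both in the present state and in finitely many delayed states. The Hamiltonian is coercive but need not be convex, and the delays may be incommensurate. We identify the limit as the unique minimax solution of an effective equation on a space of two-scale paths, which record the microstructure of the past. The value functionals then converge at every non-resonant history. If the memory is short, the effective equation is a path-dependent equation of the usual type. We show by examples that in general it is not, and that coercivity is insufficient when the dynamics remembers its immediate past.
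\end{abstract}

\section{Introduction}

The viscosity solutions of Crandall and Lions \cite{CL} owe much of their use to the limits that can be taken with them. The model result is the theorem of Lions, Papanicolaou and Varadhan \cite{LPV}: a Hamilton-Jacobi equation with a coercive periodic Hamiltonian $H(x/\eps,p)$ homogenizes as $\eps\to0$, whether or not $H$ is convex. Evans \cite{E} recast the proof in terms of perturbed test functions. Infinite particle systems have recently been treated by Park \cite{P}.

For path-dependent equations, the effort has gone into well-posedness. Lukoyanov \cite{L} defined viscosity solutions through compact sets of paths. Zhou \cite{Z1} considered Bellman equations whose coefficients are Lipschitz only under the supremum norm, and Gomoyunov \cite{G} proved uniqueness for general Hamiltonians of this regularity. For minimax solutions and their equivalence with viscosity solutions see \cite{GLP,GP}, and for second order equations see \cite{Z2,TZ}. To our knowledge, no homogenization theorem is known for any of these equations.

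We place the controlled system of \cite{Z1} in a periodic medium and add a second player. Fix $T>0$ and delays $0=h_0<h_1<\dots<h_m=:h$, where $m\geq0$. Let $\Lambda_t=C([-h,t];\R^d)$ and $\Lambda=\bigcup_{t\in[0,T]}\Lambda_t$. Paths are extended to the left of $-h$ by constants. The \emph{microscopic history} of a path $\gamma$ at time $r$ is
$$
\omega^\eps_r(\gamma)(\sigma):=\eps^{-1}\gamma(r+\eps\sigma),\qquad \sigma\leq0,
$$
and we put $\xi^\eps(\gamma_t):=\big(\omega^\eps_{t-h_i}(\gamma_t)|_{[-1,0]}\big)_{i=0}^m$. The state equation is
\begin{equation}\label{state}
\dot X(s)=F(\xi^\eps(X_s),u(s),v(s)),\quad s\in[t,T],\qquad X_t=\gamma_t\in\Lambda_t,
\end{equation}
where $X_s$ is the restriction of $X$ to $[-h,s]$. The value functional is
\begin{equation}\label{value}
V^\eps(\gamma_t):=\inf_{\alpha}\sup_{v(\cdot)}\bigg[\int_t^Tq(X_s,\xi^\eps(X_s),u(s),v(s))\,ds+\phi(X_T)\bigg],\qquad u=\alpha[v],
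\end{equation}
where $\alpha$ runs over non-anticipative strategies. The coefficients $F$ and $q$ are $\Z^d$-periodic in each of the $m+1$ components of $\xi$. The associated equation is
\begin{equation}\label{hjb}
\begin{cases}
\partial_tV^\eps(\gamma_t)+\mathbf H(\gamma_t,\xi^\eps(\gamma_t),\partial_xV^\eps(\gamma_t))=0,& t\in[0,T),\\
V^\eps(\gamma_T)=\phi(\gamma_T),
\end{cases}
\end{equation}
where $\partial_t,\partial_x$ are the pathwise derivatives and
$$
\mathbf H(\gamma_t,\xi,p)=\max_v\min_u\big[(p,F(\xi,u,v))+q(\gamma_t,\xi,u,v)\big].
$$
For fixed $\eps$, $V^\eps$ is the viscosity solution of (\ref{hjb}); see \cite{Z1,TZ,G}. A typical case is
$$
\partial_tV^\eps+H\Big(\frac{\gamma(t)}\eps,\frac{\gamma(t-h_1)}\eps,\dots,\frac{\gamma(t-h_m)}\eps,\partial_xV^\eps\Big)=0 .
$$
Our objective is to prove that $V^\eps$ converges and to characterize the limit.

The main difficulty is that the medium is no longer given in advance. Whatever microscopic pattern the players draw at time $t$ becomes the medium at time $t+h_i$. This pattern is lost in the uniform limit of the paths, yet its effect on the cost is of order one. So the $V^\eps$ are not equicontinuous, and the limit in general satisfies no equation of the type (\ref{hjb}) (Example \ref{ex1}). Moreover, the medium thus created need not be periodic, and outside the periodic setting non-convex homogenization can fail \cite{Zi}.

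The known methods do not resolve this. For one player and commensurate delays, one can stack the pieces of a trajectory into a single path in higher dimension. In a game, stacking destroys the order of the moves. For incommensurate delays it is impossible, since the shifts $\pm h_i$ link a given time to infinitely many others.

Our contributions are as follows. We enlarge the state to a \emph{two-scale path}, which consists of a path and of the joint laws of its microscopic histories at times linked by the delays. The role of the gradient is then played by a function $f$ of microscopic histories. A cell problem defines an effective Hamiltonian $\bH$, and we prove a comparison principle for the resulting effective equation (Theorem \ref{comparison}). The proof doubles the variables on a partition of the time axis which is almost invariant under all the delays. This yields our main result, Theorem \ref{main}: \emph{$V^\eps$ converges to the unique minimax solution of the effective equation, with no convexity assumption and no condition on the delays}. In particular, $V^\eps(\gamma_t)$ converges at the zero path and at every non-resonant Lipschitz path, and such paths are dense (Theorem \ref{pointwise}). For $m=0$ the convergence is uniform on compact sets of Lipschitz paths, and the effective equation lives on $\Lambda$ (Theorem \ref{short}).

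Several tools are borrowed. Two-scale paths are a joint version of the Young measures on micropatterns of Alberti and M\"uller \cite{AM}. The notion of minimax solution is Subbotin's \cite{S}, and the half-relaxed limits are those of Barles and Perthame \cite{BP}. Combining controllability with spatial periodicity in a time-dependent medium is a known device; see \cite{JST}. Our partition is an explicit form of the Rokhlin lemma for $\Z^k$-actions \cite{KW}, and incommensurate delays raise a related problem in the relaxation of controls \cite{WZ}. We do not treat time-varying delays or a dependence of $F$ on the slow path, and we obtain no rate of convergence.

The article is organized as follows. Section 2 introduces two-scale paths. Section 3 contains the dynamic programming principle (DPP) and the cell problem. In Section 4 we define minimax solutions of the effective equation and study the half-relaxed limits of $V^\eps$. Comparison and homogenization are proved in Section 5. Section 6 draws the consequences on the original path space, and the Appendix contains the examples.

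\section{Preliminary work}

For $\gamma_t,\gamma'_s\in\Lambda$ we write
$$
\|\gamma_t\|_0=\sup_{r\leq t}|\gamma_t(r)|,\qquad d_\infty(\gamma_t,\gamma'_s)=|t-s|+\sup_r|\gamma_t(r\wedge t)-\gamma'_s(r\wedge s)|.
$$
Fix any $M\geq K$, where $K$ is the bound in Hypothesis \ref{hyp} below. Let $\cC_t$ be the set of $M$-Lipschitz paths $\gamma\in\Lambda_t$ with $|\gamma(-h)|\leq M$. The set $\cC=\bigcup_t\cC_t$ is compact under $d_\infty$, and every Lipschitz path belongs to it if $M$ is large. A \emph{continuation} of $\gamma\in\cC_s$ is a path in $\cC_{s'}$, $s'\geq s$, whose restriction to $[-h,s]$ is $\gamma$.

Let $\Omega$ be the set of $M$-Lipschitz maps $(-\infty,0]\to\R^d$, with locally uniform convergence. The quotient $\X=\Omega/\Z^d$ by constant integer translations is compact and metrizable. Let $\Gamma$ be the subgroup of $\R$ generated by the delays. For a finite set $D\subset\Gamma$, a function on $\X^D$ is called \emph{local} if it is continuous and depends only on the restrictions to some interval $[-R_0,0]$, $R_0\geq1$. Local functions are dense in $C(\X^D)$. If $D=\emptyset$, then $\X^D$ is a point and local functions are constants. For $D\neq\emptyset$ put
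$$
J_D(t)=\{r:\ r-\lambda\in[-h,t]\ \mbox{for all }\lambda\in D\},\qquad \omega^\eps_{r-D}(\gamma)=(\omega^\eps_{r-\lambda}(\gamma))_{\lambda\in D}\in\X^D .
$$

\begin{definition}\label{twoscale} (Two-scale paths)
The lift of $\gamma\in\cC_t$ at scale $\eps$ is $\iota^\eps(\gamma)=(\gamma,(\mu^D)_D)$, where $\mu^D$ is the image of Lebesgue measure on $J_D(t)$ under $r\mapsto(r,\omega^\eps_{r-D}(\gamma))$. Lifts converge if the paths converge uniformly and each $\mu^D$ converges weakly. We denote by $\cM_t$ the set of all limits of sequences $\iota^{\eps_n}(\gamma^n)$ with $\gamma^n\in\cC_t$ and $\eps_n\to0$, and put $\cM=\bigcup_t\cM_t$.
\end{definition}

There are countably many sets $D$, so every sequence of lifts has a convergent subsequence. We write $\gamma^\mu$ for the path component of $\mu\in\cM_t$. The first marginal of $\mu^D$ is Lebesgue measure, and therefore $\mu^D=dr\,\nu^D_r(\mu)$ with probability measures $\nu_r^D(\mu)$ on $\X^D$. For the same reason, the restriction $\mu|_s\in\cM_s$ to an earlier time $s$ is well defined and commutes with limits. We call $\eta\in\cM_{s'}$ a \emph{continuation} of $\mu\in\cM_s$ if $\eta|_s=\mu$. Continuations exist by compactness.

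An \emph{observable} on $\cM_t$ is a coordinate of $\gamma^\mu(-h)$ or a functional
$$
\langle\mu;J,D,f\rangle:=\int_J\int_{\X^D}f\,d\nu_r^D(\mu)\,dr,
$$
where $J\subset J_D(t)$ is an interval and $f$ is local. For $D=\emptyset$ this means the constant $|J|f$. Put $g(\omega)=\omega(0)-\omega(-1)$.

\begin{lemma}\label{obs}
Observables are continuous on $\cM_t$. The observable $\langle\mu;J,D,f\rangle$ does not change if $J$ and $D$ are translated by the same element of $\Gamma$. Nor does it change if $D$ is enlarged by dummy variables, as long as $J\subset J_D(t)$. Moreover,
\begin{equation}\label{incr}
\langle\mu;[a,b],\{0\},g\rangle=\gamma^\mu(b)-\gamma^\mu(a).
\end{equation}
\end{lemma}
{\bf Proof}. Continuity holds because the measures do not charge the endpoints of $J$. The two invariances are true for lifts and pass to the limit. Finally,
$$
\int_a^bg(\omega^\eps_r(\gamma))\,dr=\frac1\eps\int_{b-\eps}^b\gamma(r)\,dr-\frac1\eps\int_{a-\eps}^a\gamma(r)\,dr,
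$$
which is within $M\eps$ of $\gamma(b)-\gamma(a)$. \ \ $\Box$

\section{A DPP and a cell problem for differential games.}

Let $U_1,U_2$ be compact metric spaces and $E=C([-1,0];\R^d)^{m+1}$, with the supremum norm. Controls $u(\cdot)$ and $v(\cdot)$ are measurable maps into $U_1$ and $U_2$. A strategy $\alpha$ maps controls $v$ to controls $u$ so that, for every $s$, controls which agree a.e.\ before $s$ have images which agree a.e.\ before $s$.

\begin{hyp}\label{hyp}
The maps $F:E\times U_1\times U_2\to\R^d$, $q:\Lambda\times E\times U_1\times U_2\to\R$ and $\phi:\Lambda_T\to\R$ are continuous. There are constants $K,L,c>0$ such that:
\begin{description}
\item{(i)} $|F|\vee|q|\leq K$. Both $F$ and $q$ are $L$-Lipschitz in $\xi$, and $q$ is $L$-Lipschitz in $\gamma_t\in\Lambda_t$ under $\|\cdot\|_0$, uniformly in the other variables.
\item{(ii)} $F$ and $q$ do not change when an element of $\Z^d$ is added to one component of $\xi=(\xi_0,\dots,\xi_m)$.
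\item{(iii)} $F$ depends on $\xi_0$ only through $\xi_0(0)$.
\item{(iv)} $\max_v\min_u(p,F(\xi,u,v))\leq-c|p|$ for all $\xi\in E$ and $p\in\R^d$.
\end{description}
\end{hyp}

This hypothesis is in force until the end of Section 6. Condition (iv) says that $\mathbf H$ is coercive. Condition (iii) restricts neither $q$ nor the delayed arguments of $F$, and it cannot be dropped (Example \ref{ex3}). No convexity is implied. Indeed, if $H$ is $K_0$-Lipschitz in $p$, the choice $F=u$, $q=H(\gamma_t,\xi,v)-(u,v)$ with $|u|\leq K_0$, $|v|\leq P$ gives $\mathbf H=H$ for $|p|\leq P$.

By the contraction principle, (\ref{state}) has a unique solution, and it stays in $\cC$ if it starts there. Hence the $V^\eps$ are uniformly bounded on $\cC$. By compactness and periodicity there is a bounded nondecreasing $\rho$ with $\rho(0+)=0$ which is a modulus of continuity for $\phi$ on $\cC_T$, and for $q(\cdot,\xi,u,v)$ on $(\cC,d_\infty)$ uniformly in $u$, $v$ and $M$-Lipschitz $\xi$.

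\begin{theorem}\label{dpp}
For $0\leq s\leq s'\leq T$ and $\gamma\in\cC_s$,
$$
V^\eps(\gamma)=\inf_\alpha\sup_v\bigg[\int_s^{s'}q(X_r,\xi^\eps(X_r),\alpha[v](r),v(r))\,dr+V^\eps(X_{s'})\bigg].
$$
\end{theorem}
{\bf Proof}. We argue as in \cite{ES}, with the history as the state. For ``$\leq$'', take an almost optimal strategy for the right-hand side. After time $s'$, follow it by an almost optimal strategy for $V^\eps(X_{s'})$. The concatenation is non-anticipative. For ``$\geq$'', take any $\alpha$ on $[s,T]$. It induces a strategy on $[s,s']$, and we let $v_1$ be an almost best reply to it in the right-hand side. Prefixing $v_1$ to the controls on $[s',T]$ turns $\alpha$ into a strategy there, against which some $v_2$ secures almost $V^\eps(X_{s'})$. \ \ $\Box$

\medskip
We now introduce the cell problem. Let $D\subset\Gamma\cap(0,\infty)$ be finite and contain $h_1,\dots,h_m$, and put $D^0=D\cup\{0\}$. Let $f$ be a local function on $\X^{D^0}$, depending on the interval $[-R_0,0]$, and let $\zeta\in\cC$. An \emph{environment} is a family $e=(e_\lambda)_{\lambda\in D}$ of $M$-Lipschitz maps $(-\infty,\sigma_2]\to\R^d$. For any such map $Y$, let $Y[\sigma]=Y(\sigma+\cdot)\in\Omega$. Given $\sigma_1\leq\sigma_2$ and $\omega\in\Omega$, consider
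$$
\dot Y(\sigma)=F(\xi(\sigma),u(\sigma),v(\sigma)),\qquad Y[\sigma_1]=\omega,
$$
where $\xi(\sigma)$ is the restriction of $(Y[\sigma],e_{h_1}[\sigma],\dots,e_{h_m}[\sigma])$ to $[-1,0]$. Define
\begin{gather*}
w(\sigma_1,\sigma_2,\omega)=\inf_\alpha\sup_v\int_{\sigma_1}^{\sigma_2}\big[q(\zeta,\xi(\sigma),\alpha[v](\sigma),v(\sigma))+f(Y[\sigma],e[\sigma])\big]d\sigma,\\
\ell(\sigma_1,\sigma_2)=\inf_{\omega\in\Omega}w(\sigma_1,\sigma_2,\omega),\qquad f^\zeta_R(e)=\frac1R\,\ell(-R,0),\quad R\in\mathbb N .
\end{gather*}
This game satisfies the DPP, by the same proof. By periodicity and Gronwall's inequality, $f_R^\zeta$ is a local function on $\X^D$. It inherits from $q$ both the Lipschitz constant $L$ and the modulus $\rho$ with respect to $\zeta$. Set
$$
A=K+\sup|f|,\qquad \tau=\sqrt d/c,\qquad C_f=2A(\tau+R_0).
$$

\begin{lemma}\label{cell}
For all $\zeta,e,\omega$, $\sigma_1\leq\sigma_2$ and $R\in\mathbb N$,
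\begin{equation}\label{cellest}
\bigg|w(\sigma_1,\sigma_2,\omega)-\int_{\sigma_1}^{\sigma_2}f^\zeta_R(e[\sigma])\,d\sigma\bigg|\leq \frac{C_f}R(\sigma_2-\sigma_1)+2C_f+3AR .
\end{equation}
\end{lemma}
{\bf Proof}. First, we show that the minimizer can bring $Y(\sigma_1+\tau)$ arbitrarily close to any point $y$ with $|y-\omega(0)|\leq\sqrt d$, whatever $v$ is. Use a uniform grid $(\sigma^k)$ of step $\Delta$. On $[\sigma^k,\sigma^{k+1})$ let $u(\sigma)$ be a Borel function of $v(\sigma)$, provided by (iv), such that
$$
\big(Y(\sigma^k)-y,F(\xi(\sigma^k),u(\sigma),v(\sigma))\big)\leq-c\,r_k,\qquad r_k:=|Y(\sigma^k)-y| .
$$
Since $\xi(\cdot)$ is Lipschitz and $r_k$ is bounded, $r_{k+1}^2\leq r_k^2-2c\Delta r_k+C\Delta^2$. Thus $r_{k+1}\leq r_k-c\Delta+C\Delta^{3/2}$ if $r_k\geq\sqrt\Delta$, while $r_{k+1}\leq\sqrt\Delta+K\Delta$ otherwise. As $c\tau=\sqrt d$, the final distance is $O(\sqrt\Delta)$.

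Next, we claim that
\begin{equation}\label{reset}
0\leq w(\sigma_1,\sigma_2,\omega)-\ell(\sigma_1,\sigma_2)\leq C_f .
\end{equation}
This is clear if $\sigma_2-\sigma_1\leq\tau$. Otherwise fix $\omega'\in\Omega$ and take $y\in\omega'(0)+\Z^d$ with $|y-\omega(0)|\leq\sqrt d$. The strategy above leads to a history $\omega''$ with $\omega''(0)=y+x$, where $|x|$ is as small as we wish. By (ii) and (iii), the trajectories which start from $\omega''$ and $\omega'+x$ with the same controls differ afterwards by a constant element of $\Z^d$. Their running costs agree once a time $R_0$ has passed. Hence
$$
w(\sigma_1+\tau,\sigma_2,\omega'')\leq w(\sigma_1+\tau,\sigma_2,\omega'+x)+2AR_0 .
$$
The right-hand side is continuous in $x$. Using the DPP, letting $x\to0$ and minimizing over $\omega'$, we obtain
$$
w(\sigma_1,\sigma_2,\omega)\leq A\tau+2AR_0+\ell(\sigma_1+\tau,\sigma_2).
$$
The DPP also gives $\ell(\sigma_1+\tau,\sigma_2)\leq\ell(\sigma_1,\sigma_2)+A\tau$, and (\ref{reset}) follows.

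By (\ref{reset}) and the DPP, $\ell$ is almost additive:
$$
0\leq\ell(\sigma_1,\sigma_2)-\ell(\sigma_1,\sigma)-\ell(\sigma,\sigma_2)\leq C_f,\qquad\sigma_1\leq\sigma\leq\sigma_2 .
$$
Estimate (\ref{cellest}) is trivial if $\sigma_2-\sigma_1<R$. Otherwise, for $\theta\in[0,R)$, cut $[\sigma_1,\sigma_2]$ at those points $\sigma_1+\theta+jR$, $j=0,\dots,n$, which it contains. The two end pieces are shorter than $R$, so
$$
\bigg|\ell(\sigma_1,\sigma_2)-\sum_{j=1}^nRf_R^\zeta(e[\sigma_1+\theta+jR])\bigg|\leq C_f\Big(\frac{\sigma_2-\sigma_1}R+1\Big)+2AR .
$$
The average of the sum over $\theta$ is $\int_{\sigma_1+R}^{\sigma_2}f_R^\zeta(e[\sigma])\,d\sigma$. Since $|f^\zeta_R|\leq A$, this and (\ref{reset}) give (\ref{cellest}). \ \ $\Box$

\medskip
For a probability measure $\nu$ on $\X^D$, we define the \emph{effective Hamiltonian} by
\begin{equation}\label{effH}
\bH(\zeta,\nu,f):=\limsup_{R\to\infty}\int f_R^\zeta\,d\nu .
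\end{equation}
It has the Lipschitz constant $L$ and the modulus $\rho$ in $\zeta$, and $|\bH(\zeta,\nu,0)|\leq K$.

\begin{lemma}\label{Happrox}
Let $\mu\in\cM_t$. For a.e.\ $r\in J_D(t)$ and all $\zeta\in\cC$, $R\in\mathbb N$,
$$
\bigg|\bH(\zeta,\nu^D_r(\mu),f)-\int f_R^\zeta\,d\nu_r^D(\mu)\bigg|\leq\frac{C_f}R .
$$
\end{lemma}
{\bf Proof}. Let $\iota^{\eps_n}(\gamma^n)\to\mu$ and let $J\subset J_D(t)$ be an interval. Apply (\ref{cellest}) with $R$ and with $R'$ on $J/\eps_n$, in the environment $e_\lambda(\sigma)=\gamma^n(\eps_n\sigma-\lambda)/\eps_n$. Subtracting, multiplying by $\eps_n$ and letting $n\to\infty$, we get
$$
|\langle\mu;J,D,f_R^\zeta-f_{R'}^\zeta\rangle|\leq C_f|J|(1/R+1/R').
$$
As $J$ is arbitrary, the corresponding bound holds for a.e.\ $r$. It holds simultaneously for all $R,R'$ and a countable dense set of $\zeta$, hence for all $\zeta$. Now let $R'\to\infty$. \ \ $\Box$

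\section{Minimax solutions to the effective equation: Existence theorem.}

The effective equation is formally
\begin{equation}\label{eff}
\begin{cases}
\partial_tW(\mu)+\bH(\gamma^\mu,\nu_t(\mu),\partial W(\mu))=0,&\mu\in\cM_t,\ t\in[0,T),\\
W(\mu)=\phi(\gamma^\mu),&\mu\in\cM_T .
\end{cases}
\end{equation}
Here $\nu_t(\mu)$ is the law of the delayed microscopic histories, and the gradient $\partial W$ is a local function. We give (\ref{eff}) a meaning in the manner of Subbotin.

Call $(s,s',D,f)$ \emph{admissible} if $0\leq s<s'\leq T$, the set $D\subset\Gamma$ is finite,
$$
\{h_1,\dots,h_m\}\subset D\subset[s'-s,\,s+h],
$$
and $f$ is a local function on $\X^{D^0}$. For $\eta\in\cM_{s'}$ we then put
$$
\cI(\eta):=\langle\eta;[s,s'],D^0,f\rangle-\int_s^{s'}\bH(\gamma^\eta_r,\nu^D_r(\eta),f)\,dr .
$$
The condition on $D$ ensures that the measures $\nu_r^D(\eta)$, $r\in[s,s']$, depend only on $\eta|_s$.

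\begin{definition}\label{minimax}
A bounded functional $W:\cM\to\R$ is a minimax subsolution (resp., supersolution) of (\ref{eff}) if $W(\mu)\leq\phi(\gamma^\mu)$ (resp., $\geq$) on $\cM_T$ and, for every admissible $(s,s',D,f)$ and $\mu\in\cM_s$,
$$
W(\mu)\leq\sup_\eta\,[W(\eta)-\cI(\eta)]\qquad\Big(\mbox{resp., }\ W(\mu)\geq\inf_\eta\,[W(\eta)-\cI(\eta)]\Big),
$$
where $\eta\in\cM_{s'}$ runs over the continuations of $\mu$. It is a minimax solution if it is both.
\end{definition}

\begin{remark}
For $f=(p,g(\omega_0))$, the first term of $\cI(\eta)$ equals $(p,\gamma^\eta(s')-\gamma^\eta(s))$ by (\ref{incr}). The inequalities then take the familiar form of \cite{S,GLP}.
\end{remark}

For $\mu\in\cM_t$, define
$$
V^*(\mu)=\sup\limsup_{n\to\infty}V^{\eps_n}(\gamma^n),\qquad V_*(\mu)=\inf\liminf_{n\to\infty}V^{\eps_n}(\gamma^n).
$$
The supremum and infimum are over all sequences with $\eps_n\to0$, $\gamma^n\in\cC_t$ and $\iota^{\eps_n}(\gamma^n)\to\mu$.

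\begin{theorem}\label{exist}
$V^*$ is a minimax subsolution and $V_*$ is a minimax supersolution of (\ref{eff}).
\end{theorem}
{\bf Proof}. Both functionals are bounded, and both equal $\phi(\gamma^\mu)$ on $\cM_T$. Fix an admissible $(s,s',D,f)$ and $R\in\mathbb N$. For $\chi\in\cC_{s'}$ put
$$
y^\eps(\chi)=\int_s^{s'}f(\omega^\eps_{r-D^0}(\chi))\,dr,\qquad G^\eps(\chi)=\int_s^{s'}f_R^{\chi_r}(\omega^\eps_{r-D}(\chi))\,dr .
$$
Let $\gamma\in\cC_s$, and let $B$ be the value of the game on $[s,s']$ which starts from $\gamma$, with running cost $q$ and terminal cost $y^\eps$. By Theorem \ref{dpp},
\begin{equation}\label{sandwich}
\inf_\chi\,[V^\eps(\chi)-y^\eps(\chi)]\leq V^\eps(\gamma)-B\leq\sup_\chi\,[V^\eps(\chi)-y^\eps(\chi)],
\end{equation}
where $\chi\in\cC_{s'}$ runs over the continuations of $\gamma$.

Since every $\lambda\in D$ is at least $s'-s$, all delayed arguments in this game are determined by $\gamma$. Freeze the first argument of $q$ at $\zeta=\gamma$ and substitute $Y(\sigma)=X(\eps\sigma)/\eps$. The value becomes $\eps\,w(s/\eps,s'/\eps,\omega^\eps_s(\gamma))$, in the environment $e_\lambda(\sigma)=\gamma(\eps\sigma-\lambda)/\eps$. We apply Lemma \ref{cell} and then replace $f_R^\gamma$ by $f_R^{\chi_r}$. For every continuation $\chi$ this gives
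$$
|B-G^\eps(\chi)|\leq(s'-s)\Big[\frac{C_f}R+2\rho\big((1+M)(s'-s)\big)\Big]+\eps(2C_f+3AR).
$$
Now divide $[s,s']$ into $N$ equal parts, each of which is admissible with the same $D$ and $f$. Apply the last estimate and the upper bound in (\ref{sandwich}) on these parts in succession, each time choosing a continuation within $\eps$ of the supremum. We obtain a continuation $\chi$ of $\gamma$ such that
\begin{equation}\label{epslevel}
V^\eps(\gamma)\leq V^\eps(\chi)-y^\eps(\chi)+G^\eps(\chi)+T\Big[\frac{C_f}R+2\rho\Big(\frac{(1+M)T}N\Big)\Big]+N\eps(2C_f+3AR+1).
\end{equation}

Let $\iota^{\eps_n}(\gamma^n)\to\mu\in\cM_s$, and let $\chi^n$ be given by (\ref{epslevel}). Pass to a subsequence which realizes $\limsup V^{\eps_n}(\gamma^n)$ and along which $\iota^{\eps_n}(\chi^n)$ converges. The limit $\eta$ is a continuation of $\mu$. The continuous functions $(r,e)\mapsto f_R^{\chi^n_r}(e)$ converge uniformly to $f_R^{\gamma^\eta_r}(e)$. By Lemma \ref{Happrox}, the limit of $y^{\eps_n}(\chi^n)-G^{\eps_n}(\chi^n)$ is therefore within $TC_f/R$ of $\cI(\eta)$. Consequently,
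$$
\limsup_{n\to\infty}V^{\eps_n}(\gamma^n)\leq\sup_\eta\,[V^*(\eta)-\cI(\eta)]+2T\Big[\frac{C_f}R+\rho\Big(\frac{(1+M)T}N\Big)\Big].
$$
Letting $R,N\to\infty$ shows that $V^*$ is a subsolution. The same argument, with the lower bound in (\ref{sandwich}), shows that $V_*$ is a supersolution. \ \ $\Box$

\section{Minimax solutions to the effective equation: Uniqueness theorem.}

The comparison principle requires no regularity of the semisolutions.

\begin{theorem}\label{comparison}
Let $W_1$ be a minimax subsolution and $W_2$ a minimax supersolution of (\ref{eff}). For every $t\in[0,T]$ and $\delta>0$, there are observables $z_1,\dots,z_l$ on $\cM_t$ and a constant $\kappa$ such that
\begin{equation}\label{doubled}
W_1(\mu)-W_2(\mu')\leq\delta+\kappa\sum_{j=1}^l|z_j(\mu)-z_j(\mu')|,\qquad\mu,\mu'\in\cM_t .
\end{equation}
In particular, $W_1\leq W_2$.
\end{theorem}

Together with Theorem \ref{exist}, it gives the main result.

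\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}, and let the delays be arbitrary. Then (\ref{eff}) has a unique minimax solution $\overline V$, which is continuous on each $\cM_t$. If $\eps_n\to0$, $\gamma^n\in\cC_t$ and $\iota^{\eps_n}(\gamma^n)\to\mu$, then
$$
\lim_{n\to\infty}V^{\eps_n}(\gamma^n)=\overline V(\mu).
$$
\end{theorem}
{\bf Proof}. We have $V_*\leq V^*$ by definition, and $V^*\leq V_*$ by Theorems \ref{exist} and \ref{comparison}. So $\overline V:=V^*=V_*$ is a minimax solution, and the convergence holds. Uniqueness follows from Theorem \ref{comparison}, and continuity from (\ref{doubled}) with $W_1=W_2=\overline V$. \ \ $\Box$

\medskip
{\bf Proof of Theorem \ref{comparison}}. We divide the argument into five steps.

\medskip
\emph{Step 1.} The partition and the auxiliary functional.

Fix $t$ and $\beta>0$. Lemma \ref{partition} below provides a partition $\cP$ of $[-h,T)$ into finitely many intervals $[a,b)$, with $t$ among the endpoints. Each interval is called \emph{good} or \emph{bad}. The bad ones have total length at most $\beta$, and if $I\subset[t,T)$ is good, then every $I-h_i$ is a good interval of $\cP$.

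Let $s\geq t$ be an endpoint. We say that $\langle\,\cdot\,;J,D,f\rangle$ is \emph{adapted at time $s$} if there is an interval $I$ with $J\subset\overline I$ such that every $I-\lambda$, $\lambda\in D$, is a good interval contained in $[-h,s)$. We say that it \emph{involves} these intervals. The coordinates of $\gamma^\mu(-h)$ are adapted at all times. Define
$$
\Psi_s(\mu,\mu')=W_1(\mu)-W_2(\mu')+Ls\|\gamma^\mu-\gamma^{\mu'}\|_0,\qquad\mu,\mu'\in\cM_s .
$$
Let $P(s,\delta)$ be the following statement: for some $\kappa$ and some finite family $(z_j)$ of observables adapted at time $s$,
$$
\Psi_s(\mu,\mu')\leq\delta+\kappa\sum_j|z_j(\mu)-z_j(\mu')|\qquad\mbox{for all }\mu,\mu'\in\cM_s .
$$
We shall propagate this statement backward in time.

Let $(s,s',D,f)$ be admissible and write $y(\eta)=\langle\eta;[s,s'],D^0,f\rangle$. Subtract the two inequalities of Definition \ref{minimax} and use that $\bH$ is $L$-Lipschitz in its first argument. The resulting error $L(s'-s)\|\gamma^\eta-\gamma^{\eta'}\|_0$ is absorbed by the last term of $\Psi_{s'}$. We get
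\begin{equation}\label{onestep}
\Psi_s(\mu,\mu')\leq\sup_{\eta,\eta'}\big[\Psi_{s'}(\eta,\eta')-y(\eta)+y(\eta')+Q(\eta)\big],
\end{equation}
where $\eta,\eta'$ run over the continuations of $\mu,\mu'$, and
$$
Q(\eta)=\int_s^{s'}\big[\bH(\gamma_r^\eta,\nu_r^D(\mu),f)-\bH(\gamma_r^\eta,\nu_r^D(\mu'),f)\big]dr .
$$

\medskip
\emph{Step 2.} $P(T,\delta_0)$ holds with $\delta_0=\rho(5M\beta)+4LTM\beta$.

Cut the good intervals into pieces of length at most $\beta$. Let the $z_j$ be the coordinates of $\gamma^\mu(-h)$ and of the increments of $\gamma^\mu$ over these pieces. They are adapted observables by (\ref{incr}). Put $S=\sum_j|z_j(\mu)-z_j(\mu')|$. Every interval $[-h,r]$ is a union of pieces and of a set of measure at most $2\beta$. Hence $\|\gamma^\mu-\gamma^{\mu'}\|_0\leq4M\beta+S$, and
$$
\Psi_T(\mu,\mu')\leq\rho(4M\beta+S)+LT(4M\beta+S)\leq\delta_0+\Big(\frac{\sup\rho}{M\beta}+LT\Big)S .
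$$

\medskip
\emph{Step 3.} If $I=[a,b)\subset[t,T)$ is bad, then $P(b,\delta)$ implies $P(a,\delta+2K|I|)$.

An observable adapted at time $b$ does not involve $I$. It is therefore adapted at time $a$ and depends only on $\mu|_a$. Apply (\ref{onestep}) with $f=0$ and $D=\{h_1,\dots,h_m\}$ on successive subintervals of $I$ of length at most $h_1$. Each time $y=0$ and $Q\leq2K(s'-s)$, which proves the claim.

\medskip
\emph{Step 4.} If $I=[a,b)\subset[t,T)$ is good, then $P(b,\delta)$ implies $P(a,\delta')$ for every $\delta'>\delta$.

Let $z_1,\dots,z_l$ be those observables in $P(b,\delta)$ which involve $I$. The others are adapted at time $a$, and we denote their contribution to the right-hand side by $\Theta(\mu,\mu')$. By Lemma \ref{obs} we may write
$$
z_j=\langle\,\cdot\,;J_j,D^0,f_j\rangle,\qquad J_j\subset[a,b],
$$
with one finite set $D$ such that every $I-\lambda$, $\lambda\in D$, is a good interval contained in $[-h,a)$. By the choice of $\cP$, we may include $h_1,\dots,h_m$ in $D$. It follows that $D\subset[b-a,a+h]$, so $D$ is admissible on every subinterval of $[a,b]$.

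For $\mu\in\cM_s$, $s\in[a,b]$, define $Z(\mu)\in\R^l$ by
$$
Z_j(\mu)=\langle\mu;J_j\cap[a,s],D^0,f_j\rangle .
$$
Let $A_0=\sup|(f_1,\dots,f_l)|$. Choose $\kappa'$ such that $\kappa\sum_j|x_j|\leq\frac{\delta'-\delta}2+\frac{\kappa'}2|x|^2$ for all $x\in\R^l$. Given $\theta>0$, we choose in this order:
\begin{itemize}
\item points $a=s_0<\dots<s_n=b$, including the endpoints of all $J_j$, with $\Delta_k:=s_k-s_{k-1}\leq\theta$;
\item a finite $\theta$-net $\Pi$ of the ball $\{p\in\R^l:|p|\leq2\kappa'A_0|I|\}$, and a finite $\theta$-net $\mathcal N$ of $\cC$;
\item an integer $R$ with $C_{f^{k,\pi}}/R\leq\theta$ for all $k$ and $\pi\in\Pi$, where $f^{k,\pi}=\sum_j\pi_jf_j$ and the sum is over those $j$ with $(s_{k-1},s_k)\subset J_j$.
\end{itemize}
The observables
$$
z_{k,\pi,\zeta}:=\big\langle\,\cdot\,;[s_{k-1},s_k],D,(f^{k,\pi})_R^\zeta\big\rangle,\qquad\pi\in\Pi,\ \zeta\in\mathcal N,
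$$
are adapted at time $a$. Put
$$
\Theta_k(\mu,\mu')=\sum_{\pi,\zeta}|z_{k,\pi,\zeta}(\mu)-z_{k,\pi,\zeta}(\mu')|,\qquad
E_\theta=2\theta A_0+2\kappa'A_0^2\theta+2\theta+2\rho((2+M)\theta).
$$
We prove by backward induction on $k$ that, for $\mu,\mu'\in\cM_{s_k}$,
\begin{equation}\label{induction}
\Psi_{s_k}(\mu,\mu')\leq\frac{\delta+\delta'}2+(b-s_k)E_\theta+\Big(\Theta+\sum_{i>k}\Theta_i\Big)(\mu,\mu')+\frac{\kappa'}2|Z(\mu)-Z(\mu')|^2 .
\end{equation}
For $k=n$ this follows from $P(b,\delta)$ and the choice of $\kappa'$.

Assume (\ref{induction}) for some $k\geq1$, and let $\mu,\mu'\in\cM_{s_{k-1}}$. Take $\pi\in\Pi$ within $\theta$ of $\kappa'(Z(\mu)-Z(\mu'))$, and $\zeta\in\mathcal N$ within $\theta$ of $\gamma^\mu$. We use (\ref{onestep}) on $[s_{k-1},s_k]$ with $f=f^{k,\pi}$. For continuations $\eta,\eta'$ we have
$$
y(\eta)=(\pi,Z(\eta)-Z(\mu)),\qquad|Z(\eta)-Z(\mu)|\leq A_0\Delta_k,
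$$
and likewise for $\eta'$. Expanding the square gives
$$
\frac{\kappa'}2|Z(\eta)-Z(\eta')|^2-y(\eta)+y(\eta')\leq\frac{\kappa'}2|Z(\mu)-Z(\mu')|^2+2\theta A_0\Delta_k+2\kappa'A_0^2\Delta_k^2 .
$$
For $r\in[s_{k-1},s_k]$ we have $d_\infty(\gamma^\eta_r,\zeta)\leq(2+M)\theta$. Replacing $\gamma_r^\eta$ by $\zeta$ and using Lemma \ref{Happrox}, we find
$$
Q(\eta)\leq2\Delta_k\big[\rho((2+M)\theta)+\theta\big]+|z_{k,\pi,\zeta}(\mu)-z_{k,\pi,\zeta}(\mu')| .
$$
Finally, $\Theta$ and the $\Theta_i$ depend only on the restrictions to time $a$, so they take the same values at $(\eta,\eta')$ and at $(\mu,\mu')$. Substituting these facts and (\ref{induction}) in (\ref{onestep}) yields (\ref{induction}) for $k-1$.

At $k=0$ we have $Z=0$. If $\theta$ is so small that $|I|E_\theta\leq(\delta'-\delta)/2$, then (\ref{induction}) gives $P(a,\delta')$.

\medskip
\emph{Step 5.} Conclusion.

Only finitely many intervals of $\cP$ lie in $[t,T)$. By Steps 2--4, $P(t,\delta)$ holds for every $\delta>\delta_0+2K\beta$. This threshold tends to $0$ with $\beta$, which proves (\ref{doubled}). Taking $\mu=\mu'$ gives $W_1\leq W_2$. \ \ $\Box$

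\medskip
We still have to construct the partition used in Step 1.

\begin{lemma}\label{partition}
Let $t\in[0,T]$ and $\beta>0$. There is a partition $\cP$ of $[-h,T)$ into finitely many intervals $[a,b)$, with $t$ among the endpoints, and a subfamily of good intervals with the following properties. The other intervals have total length at most $\beta$. If $I\subset[t,T)$ is good, then $I-h_i$ is a good interval of $\cP$ for every $i$.
\end{lemma}
{\bf Proof}. If $m=0$, cut at $t$ and call every interval good. Let $m\geq1$. The group $\Gamma$ is finitely generated and torsion free, so it has a basis $b_1,\dots,b_k$ of rationally independent numbers. By Kronecker's theorem, the points $(\varpi b_1,\dots,\varpi b_k)$, $\varpi\geq1$, are dense in $\R^k/\Z^k$. Given $\theta>0$, we can thus find $\varpi_1,\dots,\varpi_k\geq1$ and an invertible real matrix $(\vartheta_{ji})$ with
$$
\vartheta_{ji}\equiv\varpi_jb_i\pmod1,\qquad|\vartheta_{ji}|\leq\theta .
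$$
Let $\vartheta_j:\Gamma\to\R$ be the homomorphism with $\vartheta_j(b_i)=\vartheta_{ji}$, and let $\{\cdot\}$ denote the fractional part. Define an equivalence relation on $\R$ by
$$
r\sim r'\iff r'-r\in\Gamma\ \mbox{ and }\ \{\varpi_jr'\}-\{\varpi_jr\}=\vartheta_j(r'-r)\ \mbox{ for all }j .
$$
For $\lambda\in\Gamma$, the set $A_\lambda=\{r:r\sim r+\lambda\}$ consists of the $r$ with $\{\varpi_jr\}+\vartheta_j(\lambda)\in[0,1)$ for all $j$. It is a locally finite union of intervals $[a,b)$, and
\begin{equation}\label{density}
\big|[-h,T)\setminus A_\lambda\big|\leq(T+h+2)\sum_j|\vartheta_j(\lambda)| .
\end{equation}
Moreover, $A_\lambda$ is empty unless $|\vartheta_j(\lambda)|<1$ for all $j$. Since the matrix is invertible, this leaves finitely many $\lambda$. In particular, all equivalence classes are finite.

Let $\Sigma_0$ consist of $-h,t,T$ and the boundary points in $[-h,T]$ of all the $A_\lambda$. Let $\Sigma$ be the set of points of $[-h,T]$ which are equivalent to a point of $\Sigma_0$. It is finite, and we let $\cP$ be the partition it defines. We claim that
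\begin{equation}\label{permute}
r\in I\in\cP,\quad r\sim r+\lambda\in[-h,T)\quad\Longrightarrow\quad I+\lambda\in\cP .
\end{equation}
Indeed, $I\subset A_\lambda$. If a point $x\in\Sigma$ were interior to $I+\lambda$, then $x-\lambda\sim x$ would be a point of $\Sigma$ interior to $I$, which is impossible. So $I+\lambda$ is contained in the interval $I'\in\cP$ which contains $r+\lambda$. By symmetry $I'-\lambda\subset I$, and (\ref{permute}) follows.

Let $\Gamma_+$ be the finite set of sums $\sum_in_ih_i\leq T+h$ with integers $n_i\geq0$. Call a point $r\in[-h,T)$ good if $r\sim r-\lambda$ for all $\lambda\in\Gamma_+$ with $r-\lambda\geq-h$. Call an interval of $\cP$ good if it contains a good point. As $\Gamma_+$ does not depend on $\theta$, (\ref{density}) shows that the other intervals have total length $O(\theta)$. This is at most $\beta$ for small $\theta$.

Finally, let $r\geq0$ be a good point of $I$. Then $r\sim r-h_i$, so $I-h_i\in\cP$ by (\ref{permute}). If $\lambda\in\Gamma_+$ and $r-h_i-\lambda\geq-h$, then $h_i+\lambda\in\Gamma_+$, and so $r-h_i\sim r\sim r-h_i-\lambda$. Thus $r-h_i$ is a good point, and $I-h_i$ is good. \ \ $\Box$

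\section{Convergence on the original path space.}

We call a Lipschitz path $\gamma\in\Lambda_t$ \emph{non-resonant} if, for every finite nonempty $D\subset\Gamma$ and every nonzero family $(k_\lambda)\in(\Z^d)^D$,
$$
\sum_{\lambda\in D}(k_\lambda,\dot\gamma(r-\lambda))\neq0\qquad\mbox{for a.e. }r\in J_D(t).
$$

\begin{theorem}\label{pointwise}
The limit $\lim_{\eps\to0}V^\eps(\gamma)$ exists if $\gamma\in\Lambda_t$ is the zero path or a non-resonant Lipschitz path. In the second case it equals $\overline V(\mu)$, where $\gamma^\mu=\gamma$ and $\nu_r^D(\mu)$ is the law of
$$
\big(\sigma\mapsto y_\lambda+\sigma\dot\gamma(r-\lambda)\big)_{\lambda\in D},\qquad(y_\lambda)\mbox{ uniformly distributed on }(\R^d/\Z^d)^D .
$$
Moreover, there is a smooth path $\chi$ such that, for every Lipschitz $\gamma$, the path $\gamma+\theta\chi$ is non-resonant for all but countably many $\theta\in\R$.
\end{theorem}
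{\bf Proof}. Choose $M$ with $\gamma\in\cC_t$. By Theorem \ref{main}, it suffices to show that $\iota^\eps(\gamma)$ converges. For the zero path it does not depend on $\eps$.

Let $\gamma$ be non-resonant and let $f$ be local on $\X^D$. Put $G(y,b)=f((\sigma\mapsto y_\lambda+\sigma b_\lambda)_\lambda)$ for $|b_\lambda|\leq M$. Since $\gamma$ is differentiable a.e., for a.e.\ $r$ we have
$$
f(\omega^\eps_{r-D}(\gamma))-G\big((\gamma(r-\lambda)/\eps)_\lambda,(\dot\gamma(r-\lambda))_\lambda\big)\to0 .
$$
Approximate $G$ uniformly by trigonometric polynomials in $y$ whose coefficients are continuous in $b$. It remains to show that $\int_Ja(r)e^{2\pi i\psi(r)/\eps}dr\to0$ when $a$ is bounded and measurable, $\psi(r)=\sum_\lambda(k_\lambda,\gamma(r-\lambda))$ and $(k_\lambda)\neq0$. The function $\psi$ is Lipschitz and $\dot\psi\neq0$ a.e. By the area formula, the image of $a(r)\,dr$ under $\psi$ is absolutely continuous, and the Riemann-Lebesgue lemma applies.

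For the last assertion take $\chi^j(r)=\log(r+c_j)$, where $c_1,\dots,c_d>h$ are pairwise incongruent modulo $\Gamma$. For fixed $D$ and $(k_\lambda)\neq0$, the sum $\sum_\lambda(k_\lambda,\dot\chi(r-\lambda))$ is a rational function with distinct poles, so it has finitely many zeros. Hence the sets on which the corresponding sums for $\gamma+\theta\chi$ vanish are disjoint for different $\theta$, up to null sets. Only countably many of them have positive measure, and there are countably many pairs $(D,(k_\lambda))$. \ \ $\Box$

\medskip
Now let $m=0$, so that the fast memory has length $\eps$. Then $D=\emptyset$, and we write $\bH(\zeta,p)$ for (\ref{effH}) with $f=(p,g)$. This function is continuous, and $L$-Lipschitz in $\zeta$.

We use viscosity solutions on the compact set $\cC$, as in \cite{L,Z1,G}. A continuous $V$ is a subsolution (resp., supersolution) if $\partial_t\varphi+\bH(\gamma_s,\partial_x\varphi)\geq0$ (resp., $\leq0$) at $\gamma_s$ whenever $s<T$, the functional $\varphi$ has continuous pathwise derivatives, and $V-\varphi$ attains its maximum (resp., minimum) over $\cC$ at $\gamma_s$.

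\begin{theorem}\label{short}
If $m=0$, then $V^\eps$ converges uniformly on $\cC$ to the unique viscosity solution of
$$
\partial_tV(\gamma_t)+\bH(\gamma_t,\partial_xV(\gamma_t))=0,\qquad V(\gamma_T)=\phi(\gamma_T).
$$
\end{theorem}
{\bf Proof}. Consider the proof of Theorem \ref{comparison} with $W_1=W_2=\overline V$. There are no bad intervals, and the new observables in Step 4 are constants. Only those of Step 2 remain in (\ref{doubled}), with their original coefficient. They are at most $d(T/\beta+3)$ coordinates of $\gamma^\mu(0)$ and of increments of $\gamma^\mu$. Hence $\overline V(\mu)=V(\gamma^\mu)$ for a functional $V$ which has a modulus of continuity on $\cC_t$ independent of $t$.

By Theorem \ref{main} and the compactness of lifts, $V^\eps\to V$ uniformly on each $\cC_t$. By Theorem \ref{dpp}, $V^\eps(\gamma_s)$ lies between the infimum and the supremum of $V^\eps$ over the continuations at time $s'$, up to $K(s'-s)$. Taking $s'$ in a fine finite grid, we see that the convergence is uniform on $\cC$ and that $V$ is continuous.

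Let $V-\varphi$ attain its maximum at $\gamma_s$, and put $p=\partial_x\varphi(\gamma_s)$. Definition \ref{minimax} with $f=(p,g)$ gives
$$
0\leq\sup_\chi\bigg[\varphi(\chi)-\varphi(\gamma_s)-(p,\chi(s')-\chi(s))+\int_s^{s'}\bH(\chi_r,p)\,dr\bigg],
$$
where $\chi\in\cC_{s'}$ runs over the continuations of $\gamma_s$. By the chain rule along Lipschitz paths, the bracket equals
$$
(s'-s)\big[\partial_t\varphi(\gamma_s)+\bH(\gamma_s,p)+o(1)\big]\qquad\mbox{as }s'\downarrow s,
$$
uniformly in $\chi$. So $V$ is a subsolution, and symmetrically a supersolution.

Uniqueness follows from \cite[Theorem 3.1]{G}. That theorem gives comparison for continuous semisolutions on a compact set of uniformly Lipschitz paths which is closed under stopping, provided the Hamiltonian is continuous and is Lipschitz in the path under $\|\cdot\|_0$ with a constant $C(1+|p|)$. \ \ $\Box$

\section{Appendix}

The three examples below show why the results take their present form. In all of them $U_2$ is a single point.

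\begin{example}\label{ex1}\rm
\emph{The limit solves no equation of the type (\ref{hjb}).} Let $d=m=1$, $T\leq h$, $U_1=[-1,1]$, and
$$
F=u,\qquad q=\sin^2\big(\pi(\xi_0(0)-\xi_1(0))\big),\qquad\phi(\gamma_T)=p\gamma_T(T).
$$
We solve the cell problem with $f=pg(\omega_0)$ in the environment $e(\sigma)=y+b\sigma$, $|b|<1$. Put $Z=Y-e$, so that $-1-b\leq\dot Z\leq1-b$. Let $\Delta$ be the increment of $Z$ over $[-R,0]$. The cost is
$$
pbR+p\Delta+\int_{-R}^0\sin^2(\pi Z)\,d\sigma+O(1).
$$
If $\Delta\geq0$, the integral is at least
$$
\frac1{1-b}\int_{-R}^0\sin^2(\pi Z)\dot Z\,d\sigma=\frac{\Delta}{2(1-b)}+O(1).
$$
As $\Delta\leq(1-b)R$, the cost is at least $R\min\{pb,\frac12+p\}+O(1)$. If $\Delta\leq0$, we get $R\min\{pb,\frac12-p\}+O(1)$ in the same way. The three rates are attained by $Z\equiv0$ and by $u\equiv\pm1$. Hence the effective Hamiltonian is $\min\{pb,\frac12-|p|\}$.

Every Lipschitz $\gamma\in\Lambda_0$ with $0<|\dot\gamma|<1$ a.e.\ is non-resonant. Theorem \ref{pointwise} and Definition \ref{minimax} on $[0,T]$ give
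$$
\lim_{\eps\to0}V^\eps(\gamma)=p\gamma(0)+\int_0^T\min\Big\{p\dot\gamma(r-h),\ \frac12-|p|\Big\}\,dr .
$$
The delayed position has turned into a delayed velocity. For $p=\frac12$, the integral is $-\frac12$ times the negative variation of $\gamma$ on $[-h,T-h]$. The limit is therefore not continuous under $\|\cdot\|_0$, even on paths with a common Lipschitz constant.
\end{example}

\begin{example}\label{ex2}\rm
\emph{Resonant histories may have no limit.} In Example \ref{ex1}, take instead $q=\sin^2(\pi\xi_1(0))$ and $\phi=0$. At the constant history $\gamma\equiv1$ in $\Lambda_0$, we have $V^\eps(\gamma)=T\sin^2(\pi/\eps)$.
\end{example}

\begin{example}\label{ex3}\rm
\emph{Hypothesis \ref{hyp}(iii) cannot be dropped.} Let $d=2$, $m=0$, $q=0$ and $\phi(\gamma_T)=-\gamma^1_T(T)$. Let $U_1$ be the closed unit disc, and
$$
F(\xi,u)=a(\xi)u,\qquad a(\xi)=1+\psi_1\big(\xi^1(0)-\xi^1(-1)\big)\,\psi_2\big(\xi^2(0)\big).
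$$
Here $\psi_1,\psi_2$ are Lipschitz functions with values in $[0,1]$. We require $\psi_1=0$ on $(-\infty,\frac74]$ and $\psi_1(2)=1$. The function $\psi_2$ is $1$-periodic, vanishes on $[\frac14,\frac34]$, and has $\psi_2(0)=1$. The Hamiltonian $-a(\xi)|p|$ is concave and coercive, and conditions (i), (ii) and (iv) hold.

Fix $t\in(0,T)$, $\eps<t$, and the non-resonant history $\gamma(r)=(2r,1+(t-r)^2)$ on $[0,t]$. If $1/\eps\in\Z$, the control $u\equiv(1,0)$ maintains the maximal speed $2$, and $V^\eps(\gamma)=-2T$.

If $1/\eps\in\Z+\frac12$, then for every control the path $X(s)=\gamma(t)+\int_t^su$ solves (\ref{state}). To see this, put $\sigma=(s-t)/\eps$. For $\sigma\leq\frac14$ the factor $\psi_2$ vanishes. For $\sigma\geq\frac14$ the argument of $\psi_1$ is at most $2-\sigma\wedge1\leq\frac74$. Thus $a\equiv1$ along $X$, and $V^\eps(\gamma)=-T-t$.

So $V^\eps(\gamma)$ has no limit, and the conclusions of Theorems \ref{main}, \ref{pointwise} and \ref{short} all fail. In contrast with \cite{LPV}, periodicity and coercivity do not imply homogenization on path space.
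\end{example}

\end{document}
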